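\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\DeclareMathOperator*{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbf{Pr}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\Mat}{\textsc{Match}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Serve Ahead: An Efficient Approximation Scheme\\ for Customers with Uncertain Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a server that faces $n$ waiting customers and can serve one per time slot. Each customer has a value and leaves after an independent random horizon, of which only the distribution is known. The goal is to compete with the optimal adaptive policy. For geometric horizons, Cygan, Englert, Gupta, Mucha and Sankowski (2013) gave a $0.709$-approximation, and Segev (2024) gave a $(1-\eps)$-approximation in quasi-polynomial time. Whether polynomial time suffices was left open.

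Our main result is a $(1-\eps)$-approximation whose running time is $2^{\poly(1/\eps)}$ times a fixed polynomial in the input size. It applies to arbitrary horizon distributions and to values that decay over time. After constantly many slots, the policy serves customers ahead of their planned dates and simulates the departures that waiting would have caused, adapting an idea of Alijani et al.\ (2020).

We also show that there is no fully polynomial scheme unless $\mathsf{PSPACE}\subseteq\mathsf{BPP}$, even when values do not decay and all horizons have monotone hazard rates.
\end{abstract}

\section{Introduction}
Deciding whom to serve first, when those who wait may leave, is a basic problem in stochastic scheduling. It arises in call centers, in the triage of casualties, and in the processing of perishable stock. A good policy must weigh the value of a customer against the risk of losing her, and must revise its plan as departures are observed. The optimal policy solves a dynamic program with one state for every subset of customers.

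Cygan et al.~\cite{CEGMS} began the study of approximation algorithms for a clean version of this problem, in which service takes one slot and customer $i$ leaves after each slot with a fixed probability of her own. By rounding a linear program, they obtained a $0.709$ fraction of the optimal adaptive value. Segev~\cite{Segev} later obtained a $1-\eps$ fraction in time $n^{O_\eps(\log^2 n)}$. To our knowledge these are the best previous results, and the existence of a polynomial-time approximation scheme has remained open.

This paper gives such a scheme. The starting point is the departure-simulation technique that Alijani, Banerjee, Gollapudi, Munagala and Wang~\cite{ABGMW} devised for a different problem: pricing identical perishable items for a stream of buyers, in competition with a prophet.

\subsection{Model}
There are $n$ customers and $T$ slots. Customer $i$ has a \emph{horizon} $H_i\in\{1,\dots,T\}$, and the horizons are independent. She is \emph{present} in slot $t$ if $H_i\ge t$ and she has not been served. In each slot, a policy observes who is present and serves at most one of them. Serving $i$ in slot $t$ earns $v_i(t)\ge0$, where $v_i(\cdot)$ is non-increasing.

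The input lists the values $v_i(t)$ and the survival probabilities $S_i(t)=\Pr[H_i\ge t]$. Both are taken to be $0$ for $t>T$. We write $p_i(t)=S_i(t+1)/S_i(t)$, with $p_i(t)=0$ if $S_i(t)=0$. A horizon has \emph{monotone hazard rate} (MHR) if $p_i(t)$ is non-increasing in $t$. We assume that coins of rational bias can be flipped in unit time.

Let $\Opt$ be the largest expected value of any adaptive policy, and let $v^*=\max_i v_i(1)$. Everyone is present in slot $1$, so
\begin{equation}\label{eq:vmax}
v^*\le\Opt .
\end{equation}
We assume $v^*>0$.

The model of \cite{CEGMS,Segev} has constant values, geometric horizons and no last slot. It is the special case $T=n$. Indeed, instead of idling, a policy can serve any present customer and go on simulating her horizon, which loses nothing; after $n$ such slots nobody is left. Several identical servers are also covered: give each period one slot per server, with no departures in between.

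Enforcing the server's capacity only in expectation is not enough for an approximation scheme.

\begin{example}\label{ex:gap}
Let $T=2$, and let all customers have value $1$ and $S_i(2)=1/(n-1)$. After one customer is served, one other survives in expectation, so such a relaxation has value $2$. However, $\Opt\to2-1/e$ as $n\to\infty$.
\end{example}

\subsection{Main Result: An Efficient Approximation Scheme}
We prove the following in Section~\ref{sec:scheme}. Here $|I|$ is the size of the input.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$, there is a randomized policy with expected value at least $(1-\eps)\Opt$ and total running time $2^{O(\eps^{-7}\log(1/\eps))}\cdot\poly(|I|)$. The horizon distributions may be arbitrary.
\end{theorem}

The degree of the polynomial does not depend on $\eps$. For geometric horizons, the theorem raises the polynomial-time guarantee from $0.709$ to $1-\eps$.

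\subsection{Lower Bound}
In Section~\ref{sec:hard} we show that the dependence on $\eps$ cannot be made polynomial.

\begin{theorem}\label{thm:hard}
Consider instances with constant values and MHR horizons. A policy that earns $(1-\eps)\Opt$ in time $\poly(|I|,1/\eps)$ would imply $\mathsf{PSPACE}\subseteq\mathsf{BPP}$. One that runs in time $2^{(1/\eps)^{o(1)}}\poly(|I|)$ would solve every $\mathsf{PSPACE}$ problem of size $s$ in randomized time $2^{s^{o(1)}}$.
\end{theorem}

Thus the factor $2^{\poly(1/\eps)}$ in Theorem~\ref{thm:main} has the right form. The hard instances are not geometric, so a fully polynomial scheme for that special case is not ruled out.

\subsection{Technical Highlights}
We split time into a \emph{head} of $\poly(1/\eps)$ slots, a short \emph{buffer}, and a \emph{tail}. The gap in Example~\ref{ex:gap} turns out to matter only in the head.

\paragraph{Serving Ahead by Simulating Departures.}
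For the tail, a linear program assigns customers to stages and bounds the expected load of each stage. The law of large numbers does not apply directly, since customers may leave while they queue for their stage. Following \cite{ABGMW}, we run ahead of the benchmark and supply the missing departures ourselves. Each customer is examined one stage early, and is discarded with the probability that she would have left before her planned stage. Her chance of being served is then the same in whichever slot she is examined, so the load is a sum of independent coins. Running ahead costs only the buffer.

In \cite{ABGMW}, simulation is repeated from stage to stage, and the MHR condition keeps it consistent with the real departures. Here each customer is examined once, so no such condition is needed.

\paragraph{A Constant Number of Choices.}
In the head, we use the sparse sampling method of Kearns, Mansour and Ng~\cite{KMN}, with the tail program as the final payoff. Two obstacles arise. First, there are $n$ choices per slot, and a customer's effect on the tail depends on her whole horizon distribution. We show that two customers who look alike over the next $\poly(1/\eps)$ slots are nearly interchangeable, however they differ later. Second, the final payoff can be much larger than $\Opt$. We make it bounded by simulating the departures of served customers and subtracting the payoff we would have had if nobody had been served.

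\paragraph{Lower Bound from Slot Prices.}
Customers with deterministic horizons put a price on each slot. Against these prices, a very small hazard rate acts as an arbitrary reward for being served in a given slot. This lets us embed online stochastic matching in the low-order digits of $\Opt$.

\subsection{Related Work}
Besides the $0.709$-approximation, Cygan et al.~\cite{CEGMS} compare policies with a prophet who knows the horizons. They note that vertex-weighted online matching~\cite{AGKM} earns a $1-1/e$ fraction of the prophet's value, and show that no policy beats about $0.648$. Xu, Ghuge and Perez-Salazar~\cite{XGP} allow general horizons and random service times, and obtain a ratio of nearly $\frac12(1-1/e)$. Our tail program is a coarsened form of the time-indexed relaxations in these papers. Structural results and heuristics for serving impatient jobs appear in~\cite{GADL,AZR}.

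Several of our ingredients are familiar from other approximation schemes. Placing the buffer at random is the shifting technique of Hochbaum and Maass~\cite{HM}. Anari et al.~\cite{ANSS} combine dynamic programming for small capacities with constraints in expectation for large ones. Grouping elements by rounded signatures is used, for example, by Fu, Li and Xu~\cite{FLX}. Our lower bound rests on the hardness theorem of Papadimitriou, Pollner, Saberi and Wajc~\cite{PPSW}.

Abandonment has also been studied in steady state, with arrivals and compatibility constraints. See~\cite{ANNS} for optimal guarantees against a prophet, and~\cite{YV} for NP-hardness. Those results concern a different model and do not imply ours.

\section{Approximation Scheme for Customers with Arbitrary Horizons}\label{sec:scheme}
This section proves Theorem~\ref{thm:main}. Section~\ref{sec:stages} divides time into stages. Section~\ref{sec:upper} bounds the value of the tail by a linear program, and Section~\ref{sec:tail} nearly attains this bound. Section~\ref{sec:prune} reduces the choices in the head to a constant number, and Section~\ref{sec:head} optimizes over them. We aim for the ratio $1-5\eps$ and rescale $\eps$ at the end.

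\subsection{Splitting Time into Stages}\label{sec:stages}
Assume that $1/\eps\ge5$ is an integer, and set
\[
\ell=\eps^{-2},\qquad L=\eps^{-4},\qquad \delta=\frac1{3L^2}.
\]
Choose $K$ uniformly from $\{0,\ell,2\ell,\dots,(1/\eps-1)\ell\}$, so that $K<\eps^{-3}$. The \emph{head} consists of slots $1,\dots,K$. For $j\ge0$, let $b_j=K+j\ell+1$, and let \emph{stage} $j$ consist of the $\ell$ slots $b_j,\dots,b_{j+1}-1$. Stage $0$ is the \emph{buffer}, and stages $1,\dots,\lceil T/\ell\rceil$ form the \emph{tail}.

Condition on any history up to the start of slot $K+1$. The customers present at that time have independent horizons with survival probabilities
\[
\sigma_i(t)=S_i(t)/S_i(K+1),\qquad t\ge K+1.
\]

\subsection{Upper Bound on the Value of the Tail}\label{sec:upper}
We regard a policy as defined on all histories, including those of probability zero. The next observation is also used in Section~\ref{sec:hard}.

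\begin{lemma}\label{lem:tau}
Fix a policy and a customer $i$. Let $\tau_i$ be the slot in which $i$ is served when $H_i$ is replaced by $T$ and all other randomness is unchanged, with $\tau_i=\infty$ if she is not served. Then $\tau_i$ is independent of $H_i$, and in the actual run $i$ is served in slot $t$ if and only if $\tau_i=t\le H_i$.
\end{lemma}
\begin{proof}
The modified run does not use $H_i$. It agrees with the actual run through slot $H_i$, after which $i$ is absent from the actual run.
\end{proof}

For a set $R$ of customers with $S_i(K+1)>0$, define the following program, in which $j$ ranges over the tail:
\[
\begin{array}{rll}
\Psi_K(R)=\max & \displaystyle\sum_{i\in R}\sum_{j} v_i(b_j)\,\sigma_i(b_j)\,y_{ij}\\[3ex]
\text{s.t.} & \displaystyle\sum_{j} y_{ij}\le1, & \forall i\in R,\\[3ex]
& \displaystyle\sum_{i\in R}\sigma_i(b_j)\,y_{ij}\le\ell, & \forall j,\\[3ex]
& y\ge0.
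\end{array}
\]
One customer contributes at most $v^*$ to the objective. Hence, for any set $D$,
\begin{equation}\label{eq:lip}
\Psi_K(R)-|D|\,v^*\le\Psi_K(R\setminus D)\le\Psi_K(R).
\end{equation}

\begin{lemma}\label{lem:upper}
If $R$ is the set present at the start of slot $K+1$, then every policy earns at most $\Psi_K(R)$ in expectation during the tail.
\end{lemma}
\begin{proof}
Let $x_{ij}$ be the probability that $i$ is served in stage $j$. Applying Lemma~\ref{lem:tau} to the process started in slot $K+1$,
\[
x_{ij}=\sum_{t\in\text{stage }j}\Pr[\tau_i=t]\,\sigma_i(t)\le\sigma_i(b_j)\Pr[\tau_i\in\text{stage }j].
\]
Set $y_{ij}=x_{ij}/\sigma_i(b_j)$, or $y_{ij}=0$ if $\sigma_i(b_j)=0$. Then $\sum_jy_{ij}\le1$. A stage has $\ell$ slots, so $\sum_ix_{ij}\le\ell$, and $y$ is feasible. Since values do not increase, the policy earns at most $\sum_{i,j}v_i(b_j)x_{ij}$, which is the objective value of $y$.
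\end{proof}

\subsection{Approximating the Tail: The {\sc ServeAhead} Algorithm}\label{sec:tail}
Algorithm~\ref{alg:tail} starts in slot $K+1$ and uses stage $j-1$ to serve the customers planned for stage $j$. Examining a customer takes no time; only serving her uses a slot.

\begin{algorithm}[htbp]
\DontPrintSemicolon
Let $R$ be the set of present customers, and let $y$ attain $\Psi_K(R)$\;
Independently give each $i\in R$ at most one label, namely $j$ with probability $y_{ij}$\;
\For{$j=1,2,\dots,\lceil T/\ell\rceil$}{
  Wait for slot $b_{j-1}$ and set $t\gets b_{j-1}$\;
  \For{each $i$ with label $j$, in non-increasing order of $v_i(b_j)$, while $t<b_j$}{
    \If{$i$ is present in slot $t$}{
      With probability $\sigma_i(b_j)/\sigma_i(t)$, serve $i$ and set $t\gets t+1$\;
      Otherwise discard $i$ \tcp*{simulated departure}
    }
  }
}
\caption{\textsc{ServeAhead}}\label{alg:tail}
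\end{algorithm}

\begin{lemma}\label{lem:tail}
Algorithm~\ref{alg:tail} earns at least $(1-\eps)\Psi_K(R)$ in expectation.
\end{lemma}
\begin{proof}
Fix $j$. Number all of $R$ as $1,\dots,|R|$ in the order used for label $j$, and put $z_i=\sigma_i(b_j)y_{ij}$. Condition on the labels, horizons and coins of customers $1,\dots,i-1$. These determine how many of them are served in stage $j-1$, and hence the slot $t$ in which the turn of $i$ comes. If fewer than $\ell$ are served, then $t<b_j$, and $i$ is served in this stage with probability
\[
y_{ij}\cdot\sigma_i(t)\cdot\frac{\sigma_i(b_j)}{\sigma_i(t)}=z_i .
\]
(If $\sigma_i(t)=0$, both the probability and $z_i$ are $0$.) This probability does not depend on $t$. So the number of customers among the first $k$ who are served in this stage is distributed as $\min(N_k,\ell)$, where $N_k$ is a sum of independent Bernoulli variables with means $z_1,\dots,z_k$.

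Let $\mu=\E[N_k]$. Then $\mu\le\ell$, and the variance of $N_k$ is at most $\mu$. Write $x^+=\max(x,0)$. If $\mu\ge\ell/4$, then
\[
\E[(N_k-\ell)^+]\le\tfrac12\E|N_k-\mu|\le\tfrac12\sqrt\mu\le\mu/\sqrt\ell .
\]
If $\mu<\ell/4$, the inequality $(x-\ell)^+\le\frac{(x-\mu)^2}{4(\ell-\mu)}$ gives $\E[(N_k-\ell)^+]\le\mu/(3\ell)$. In both cases $\E[\min(N_k,\ell)]\ge(1-\eps)\mu$.

Put $u_i=v_i(b_j)$ and $u_{|R|+1}=0$. A customer $i$ served in stage $j-1$ earns at least $u_i$. The expected value of this stage is therefore at least
\[
\sum_k(u_k-u_{k+1})\E[\min(N_k,\ell)]\ge(1-\eps)\sum_k(u_k-u_{k+1})\sum_{i\le k}z_i=(1-\eps)\sum_iu_iz_i .
\]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Pruning the Choices in the Head}\label{sec:prune}
\begin{definition}
The \emph{signature} of customer $i$ in slot $t$ is the list of pairs
\[
\Big(\big\lfloor v_i(s)/(\delta v^*)\big\rfloor,\ \big\lfloor p_i(s)/\delta\big\rfloor\Big),\qquad s=t,\dots,t+L.
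\]
Among the present customers with a given signature, the one of smallest index is the \emph{representative}. A policy is \emph{pruned} if in every slot $t\le\eps^{-3}$ it idles or serves a representative.
\end{definition}

In each of these slots, a pruned policy has at most
\begin{equation}\label{eq:a}
a:=1+(1+1/\delta)^{2L+2}=2^{O(\eps^{-4}\log(1/\eps))}
\end{equation}
choices. Let $V_t(R)$ be the optimal expected value from slot $t$ onward when $R$ is present. Let $Q_t(R,i)$ be the same quantity when $i$ must be served in slot $t$.

\begin{lemma}\label{lem:swap}
If $i,i'\in R$ have the same signature in slot $t$, then
\[
Q_t(R,i')\ge\Big(1-\frac1L\Big)Q_t(R,i)-\frac{v^*}{L}.
\]
\end{lemma}
\begin{proof}
Assume $i\ne i'$, and let $P$ be a policy attaining $Q_t(R,i)$. We construct a policy that serves $i'$ in slot $t$ and then imitates $P$. It picks $\theta$ uniformly from $\{t+1,\dots,t+L\}$. It then runs $P$ on a virtual instance, which consists of the real customers in $R\setminus\{i,i'\}$ and a simulated copy of $i'$.

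The copy survives from slot $s$ to slot $s+1$ with probability $p_{i'}(s)$. While $s<t+L$ and both the copy and $i$ are waiting, we observe whether $i$ survives, and draw the copy's outcome so that the two disagree with probability $|p_i(s)-p_{i'}(s)|\le\delta$. At all other times the copy's outcome is drawn independently. For every value of $\theta$, the virtual run then has exactly the law of a run of $P$. The probability that a disagreement ever occurs is at most $L\delta$.

In slot $s>t$, the new policy acts as follows. If $i$ is present, and either $s=\theta$ or $P$ serves the copy, it serves $i$. Otherwise it does what $P$ does, idling if $P$ serves the copy. There are three losses relative to $P$.
\begin{enumerate}
\item In slot $t$ we earn $v_{i'}(t)\ge v_i(t)-\delta v^*$.
\item Among the real customers in $R\setminus\{i,i'\}$, we miss at most the one whom $P$ serves in slot $\theta$. Since $\theta$ is independent of the virtual run, this costs at most $Q_t(R,i)/L$ in expectation.
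\item Suppose $P$ serves the copy in slot $s$, and let $s'=\min(s,\theta)\le t+L$. Unless a disagreement has occurred, $i$ is present in slot $s'$ and we serve her then. This earns
\[
v_i(s')\ge v_{i'}(s')-\delta v^*\ge v_{i'}(s)-\delta v^*.
\]
A disagreement costs at most $v^*$, so the expected loss here is at most $(1+L)\delta v^*$.
\end{enumerate}
The total loss is at most $Q_t(R,i)/L+(L+2)\delta v^*$, and $(L+2)\delta\le1/L$.
\end{proof}

\begin{lemma}\label{lem:pruned}
Some pruned policy earns at least $(1-2\eps)\Opt$.
\end{lemma}
\begin{proof}
Let $U_t(R)$ be the analogue of $V_t(R)$ for pruned policies, and let $\beta=1-1/L$. We show by induction on $k=\eps^{-3}+1-t$ that
\[
U_t(R)\ge\beta^kV_t(R)-kv^*/L .
\]
For $k=0$, pruning imposes no restriction. Let $k\ge1$. If idling attains $V_t(R)$, the claim follows by idling. Otherwise $V_t(R)=Q_t(R,i)$ for some $i$, and we serve the representative $i'$ of her signature. By the inductive hypothesis and Lemma~\ref{lem:swap},
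\[
U_t(R)\ge\beta^{k-1}Q_t(R,i')-(k-1)v^*/L\ge\beta^kV_t(R)-kv^*/L .
\]
For $t=1$ we have $k/L=\eps$ and $\beta^k\ge1-\eps$, and \eqref{eq:vmax} gives the lemma.
\end{proof}

Define the \emph{score} of a policy as its expected value in the head plus $\E[\Psi_K(R)]$, where $R$ is the set present at the start of slot $K+1$. Let $W_K$ be the largest score of a pruned policy.

\begin{lemma}\label{lem:cut}
$\E_K[W_K]\ge(1-3\eps)\Opt$.
\end{lemma}
\begin{proof}
Take the policy from Lemma~\ref{lem:pruned}, which does not depend on $K$. By Lemma~\ref{lem:upper}, its score is at least its total expected value minus its expected value in the buffer. The $1/\eps$ possible buffers are disjoint. On average over $K$, the buffer therefore holds at most an $\eps$ fraction of the total.
\end{proof}

\subsection{Approximating the Head}\label{sec:head}
\begin{lemma}\label{lem:head}
For each $K$, there is a policy for the head with score at least $W_K-\eps v^*$ and running time $2^{O(\eps^{-7}\log(1/\eps))}\poly(|I|)$.
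\end{lemma}
\begin{proof}
There is nothing to prove if $K=0$, so let $K\ge1$.

\emph{A bounded decision process.}
After serving a customer, we keep simulating her horizon. The state in slot $t$ is a pair $x=(A,D)$, where $A$ is the set of customers whose real or simulated horizon is at least $t$, and $D$ is the set already served. The present customers are $A\setminus D$. The actions are those of a pruned policy, and each earns its usual value. Whatever the action, each $i\in A$ remains in $A$ independently with probability $p_i(t)$. In slot $K+1$ the process ends with the payoff
\[
\Psi_K(A\setminus D)-\Psi_K(A).
\]
The law of $A$ does not depend on the policy. So the expected total payoff equals the score minus a constant, and it suffices to solve this process up to an additive $\eps v^*$. By \eqref{eq:lip}, the final payoff lies in $[-Kv^*,0]$.

\emph{Sparse sampling.}
We follow \cite{KMN} and include the short analysis. Let $F_t(x)$ be the optimal payoff from state $x$ in slot $t$, and let $G_t(x,e)$ be the optimal payoff when the first action is $e$. Put $C=(2K^3a/\eps)^2$, with $a$ as in \eqref{eq:a}.

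Define random estimates recursively. Let $\hat F_{K+1}(x)$ be the final payoff, computed by solving two linear programs. For $t\le K$ and each action $e$, draw $C$ independent next states and estimate $\hat F_{t+1}$ at each, using fresh randomness. Let $\hat G_t(x,e)$ be the immediate value of $e$ plus the average of these estimates, and let $\hat F_t(x)=\max_e\hat G_t(x,e)$. In each slot of the head, the policy computes these estimates afresh and takes an action maximizing $\hat G_t(x,e)$.

Every estimate lies in $[-Kv^*,Kv^*]$. Hence $\hat G_t(x,e)$ has standard deviation at most $Kv^*/\sqrt C$. Summing over the actions,
\[
\E\Big[\max_e\big|\hat G_t(x,e)-\E[\hat G_t(x,e)]\big|\Big]\le\eta:=\frac{aKv^*}{\sqrt C}=\frac{\eps v^*}{2K^2}.
\]
Let $B_t=\max_x|\E[\hat F_t(x)]-F_t(x)|$, so that $B_{K+1}=0$. Since $|\E[\hat G_t(x,e)]-G_t(x,e)|\le B_{t+1}$, we obtain
\[
\big|\E[\hat F_t(x)]-F_t(x)\big|\le\E\Big[\max_e\big|\hat G_t(x,e)-G_t(x,e)\big|\Big]\le\eta+B_{t+1}.
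\]
By induction $B_{t+1}\le(K-t)\eta$, so the middle term is at most $K\eta$. The chosen action $e$ therefore satisfies $\E[F_t(x)-G_t(x,e)]\le2K\eta$. The sum of these gaps over the $K$ slots is the total expected loss, which is thus at most $2K^2\eta=\eps v^*$.

Each decision explores a tree with $O((aC)^K)$ nodes and spends polynomial time at each. The time bound follows from \eqref{eq:a} and $K<\eps^{-3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $K$, run the policy of Lemma~\ref{lem:head} in the head, and run Algorithm~\ref{alg:tail} from slot $K+1$ onward. By Lemma~\ref{lem:tail}, the expected value is at least $1-\eps$ times the expected score. By Lemmas~\ref{lem:cut} and~\ref{lem:head} and inequality~\eqref{eq:vmax}, this is at least
\[
(1-\eps)\big((1-3\eps)\Opt-\eps v^*\big)\ge(1-5\eps)\Opt .
\]
Algorithm~\ref{alg:tail} takes polynomial time. Rescaling $\eps$ completes the proof.
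\end{proof}

\section{Lower Bound for MHR Horizons (Proof of Theorem~\ref{thm:hard})}\label{sec:hard}
We reduce from online stochastic matching. An instance has $m$ offline vertices and a sequence of $m'$ online vertices. Online vertex $t$ arrives independently with a known probability $q_t$. If it arrives, it may be matched at once to an unmatched offline vertex $i$, for a known reward $w_{it}\ge0$. Let $\Mat$ be the optimal expected reward of an online policy.

\begin{prop}[Papadimitriou, Pollner, Saberi and Wajc~\cite{PPSW}]\label{prop:ppsw}
There are constants $\gamma,d>0$ such that approximating $\Mat$ within a factor $1-\gamma$ is $\mathsf{PSPACE}$-hard, even when every $q_t\ge(m+m')^{-d}$.
\end{prop}

Scale the rewards so that the largest is $1$. Add one online vertex at the start and $m$ at the end, all with arrival probability $1$ and zero rewards. This does not change $\Mat$, and now some optimal policy always matches every offline vertex. Let $N=m+m'+1$ be the number of online vertices. Then $\Mat\ge N^{-d}$.

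\subsection{Lower Bound Construction}
Fix an integer $c\ge5N^4$ and let $T=N$. Put $g_t=2(t-1)^2$, and call $\pi_t=g_N-g_t$ the \emph{price} of slot $t$. There are three kinds of customers.
\begin{itemize}
\item For each slot $t$, a \emph{filler} has value $\pi_t$ and horizon exactly $t$.
\item For each slot $t\ge2$, a \emph{blocker} has value $\pi_t+1$. Her horizon is $t-1$ with probability $q_t$, and $t$ otherwise.
\item For each offline vertex $i$, a \emph{regular} customer has value $c+g_N$ and
\[
S_i(t)=\frac{c+w_{it}}{c+g_t},\qquad t=1,\dots,N.
\]
\end{itemize}
We say that online vertex $t\ge2$ \emph{arrives} if its blocker has horizon $t-1$. Vertex $1$ always arrives. No policy learns anything about the arrival of $t$ before slot $t$.

\begin{lemma}
These are valid horizon distributions, and all of them are MHR.
\end{lemma}
\begin{proof}
This is immediate for fillers and blockers. For a regular customer, $S_i(1)=1$ because $w_{i1}=g_1=0$. For $x\ge0$ we have $0\le x-c\ln(1+x/c)\le x^2/(2c)$. Hence, for $t<N$,
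\[
\big|c\ln p_i(t)-(w_{i,t+1}-w_{it})+(g_{t+1}-g_t)\big|\le\frac{1+g_N^2}{2c}\le\frac12 .
\]
Since $g_{t+1}-g_t=4t-2$, the number $c\ln p_i(t)$ is within $3/2$ of $2-4t$. It is therefore negative and decreasing in $t$. Finally, $p_i(N)=0$.
\end{proof}

\subsection{Recovering the Matching Value}
\begin{lemma}\label{lem:reduce}
Let $\Lambda=\sum_t\pi_t+mc+\sum_t(1-q_t)$. Then
\[
\Lambda+\Mat\le\Opt\le\Lambda+\Mat+\frac{4N^4}{c}.
\]
\end{lemma}
\begin{proof}
The \emph{surplus} of a service is the customer's value minus the price of the slot used. A policy earns at most $\sum_t\pi_t$ plus its total surplus, with equality if it never idles.

A filler has surplus $0$ in her own slot, and a blocker has surplus $1$ in her own slot. Both have negative surplus in any earlier slot, since consecutive prices differ by at least $2$. By Lemma~\ref{lem:tau}, regular customer $i$ has expected surplus
\begin{equation}\label{eq:surplus}
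\sum_{t\le N}\Pr[\tau_i=t]\,S_i(t)\,(c+g_t)=\sum_{t\le N}\Pr[\tau_i=t]\,(c+w_{it}).
\end{equation}

\emph{First inequality.}
Run an optimal matching policy that matches every offline vertex, feeding it the arrivals defined above. In slot $t$, serve blocker $t$ if she is present. Otherwise, if the matching policy pairs $t$ with $i$ and regular customer $i$ is present, serve her. In all remaining cases serve filler $t$. This policy never idles, and $\tau_i$ is the index of the online vertex matched to $i$. By \eqref{eq:surplus}, the regular customers contribute expected surplus $mc+\Mat$. The blockers contribute $\sum_t(1-q_t)$.

\emph{Second inequality.}
Fix any policy. Let $Y$ be the number of blockers served in their own slots, and put $w_{i,\infty}=0$. By \eqref{eq:surplus}, the expected surplus is at most
\[
mc+\E\Big[Y+\sum_iw_{i,\tau_i}\Big].
\]
Consider the \emph{ideal run}, in which every regular horizon is replaced by $N$. The probability that some regular horizon is smaller than $N$ is at most $mg_N/c\le2N^3/c$. Outside this event, $Y$ and all the $\tau_i$ take the same values as in the ideal run. Since $0\le Y+\sum_iw_{i,\tau_i}\le2N$, passing to the ideal run changes the expectation by at most $4N^4/c$.

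In the ideal run, the action in slot $t$ depends only on the policy's coins and on the arrivals up to $t$. Match $t$ to $i$ whenever $t$ arrives and regular customer $i$ is served in slot $t$. This is an online matching policy. Thus the slots whose vertices arrive contribute at most $\Mat$ to $\E[Y+\sum_iw_{i,\tau_i}]$. Every other slot contributes at most $1$, whether it serves a blocker or a regular customer. The expected number of such slots is $\sum_t(1-q_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\xi=\gamma N^{-d}/10$. Choose $c=\poly(N)$ with $c\ge5N^4$ and $4N^4/c\le\xi$. Every run earns at most $M:=N(c+g_N)=\poly(N)$. Run the assumed policy with $\eps=\xi/M$, so that its expected value is within $\xi$ of $\Opt$.

By Chebyshev's inequality, the average of $O(M^2/\xi^2)$ simulated runs is within $\xi$ of this expected value with probability at least $2/3$. Subtracting $\Lambda$ and applying Lemma~\ref{lem:reduce}, we obtain $\Mat$ up to an additive error of $3\xi\le0.3\gamma\,\Mat$. Dividing this estimate by $1+0.3\gamma$ gives a number between $(1-\gamma)\Mat$ and $\Mat$. Since $1/\eps=\poly(N)$, both claims follow from Proposition~\ref{prop:ppsw}.
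\end{proof}

\section{Conclusions}
We gave an efficient polynomial-time approximation scheme for serving customers with independent random horizons, and showed that a fully polynomial one is unlikely even for MHR horizons. Adaptivity is needed only for a constant number of slots. After that, a plan drawn from a linear program is nearly optimal, provided it is carried out one stage early.

Three questions remain. First, is there a fully polynomial scheme for geometric horizons? Our reduction needs hazard rates that vary over time. Second, we have not optimized the exponent $7$, and the scheme is not practical as it stands. Third, can the same approach handle random service times~\cite{XGP}? That model contains the stochastic knapsack problem, so it may be necessary to give the policy a slightly faster server.

\end{document}
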